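\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{examples}[theo]{Examples}
\newtheorem{rem}[theo]{Remark}

\newcommand\Z{{\mathbb{Z}}}
\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\T{{\mathbb{T}}}
\newcommand\cC{{\mathcal{C}}}
\newcommand\cE{{\mathcal{E}}}
\newcommand\cF{{\mathcal{F}}}
\newcommand\cH{{\mathcal{H}}}
\newcommand\cX{{\mathcal{X}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Quasi-regular representations]{Quasi-regular representations, double cosets and weak containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $K$ be subgroups of an amenable discrete group $\Gamma$. We show that $\ell^2(\Gamma/K)$ is weakly contained in $\ell^2(\Gamma/H)$ if and only if every finite subset of $\Gamma/K$ carries a tight frame made of functions which are invariant under Chabauty limits of conjugates of $H$. This answers, for amenable groups, the question of Bekka and Kalantar on weak equivalence of quasi-regular representations. The criterion extends to monomial representations. Under a finiteness hypothesis it becomes a spanning condition, valid in every discrete group provided that $K$ is amenable.
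\end{abstract}

\subjclass[2020]{22D10 (Primary); 22D25, 22D30, 43A07 (Secondary)}
\keywords{quasi-regular representation, weak containment, amenable group, Chabauty topology}

\maketitle

\section*{Introduction}
Since the work of Mackey \cite{mac}, it is known that intertwining operators between two quasi-regular representations $\lambda_{\Gamma/H}$ and $\lambda_{\Gamma/K}$ of a discrete group $\Gamma$ are governed by the double cosets $HxK$. The ideals of $C^*(\Gamma)$, however, only see weak equivalence, and Bekka and Kalantar \cite{bk} raised the question of deciding when $\lambda_{\Gamma/H}$ and $\lambda_{\Gamma/K}$ are weakly equivalent. They obtained a rigidity theorem for subgroups with a spectral gap property. Hume \cite{hu26} recently studied the case $K=\{e\}$, which is connected with the simplicity of $C^*$-algebras of non-Hausdorff groupoids, and asked whether the question can be answered in full for amenable groups. We give such an answer here.
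\par\bigskip

In Section~\ref{sec:limits} we recall the compact space $\cX(H)$ of limits of conjugates of a subgroup $H$. It is the double cosets of these limits, and not only those of $H$, which enter our criterion.

In Section~\ref{sec:reciprocity} we prove a reciprocity theorem, which describes all the representations of an amenable group that are weakly contained in a given induced representation. The search for such forms of Frobenius reciprocity goes back to Fell \cite{fell}. The proof adapts the F\o lner set argument of Hulanicki \cite{hul} and Greenleaf \cite{gre} to equivariant functions of arbitrary growth.

Section~\ref{sec:finite} deals with an amenable subgroup $K$ of an arbitrary discrete group. We show that each finite orbit in $\Gamma/K$ of a group $L\in\cX(H)$ generates a subrepresentation which is weakly contained in $\lambda_{\Gamma/H}$. When all locally finite orbits are finite, this gives a necessary and sufficient condition. For instance, two isolated amenable subgroups $H$ and $K$ have weakly equivalent quasi-regular representations if and only if $\cX(H)$ and $\cX(K)$ have the same minimal elements for inclusion.

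In Section~\ref{sec:main} we treat arbitrary subgroups of an amenable group. If $B$ is a finitely supported symmetric matrix indexed by $\Gamma/K$ and $L$ is a subgroup, let $B_L$ be the matrix indexed by $L\backslash\Gamma/K$ which is obtained by adding up the entries of $B$ in each block. We get, as a corollary of Theorem~\ref{thm:main}:
\begin{quote}
\emph{$\lambda_{\Gamma/K}$ is weakly contained in $\lambda_{\Gamma/H}$ if and only if there is no integer matrix $B$ with negative trace such that $B_L$ is positive semidefinite for all $L\in\cX(H)$.}
\end{quote}
For $K=\{e\}$ and $B$ of rank one, the condition on the $B_L$'s reduces to the system of linear equations considered in \cite[Theorem F]{hu25}. The closest earlier statement is \cite[Corollary B]{hu26}, which concerns $K=\{e\}$ and involves only the finite groups in $\cX(H)$. Example~\ref{ex:lamplighter} shows that infinite locally finite limits cannot be disregarded in general, even for $K=\{e\}$. Our proofs do not use the results of \cite{hu25,hu26}.
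\par\medskip

Finally, let us point out that our criterion is a positivity condition. For monomial representations it cannot be replaced by the corresponding spanning condition (Example~\ref{ex:arc}). For quasi-regular representations, we obtain a spanning condition only under the hypotheses of Theorem~\ref{thm:linear}.

\section{Preliminaries}
\subsection{Weak containment}
Throughout, $\Gamma$ is a discrete group, representations are unitary, and scalar products are linear in the first variable. For a representation $\pi$ on $\cH_\pi$, let $P(\pi)$ be the closure, for pointwise convergence, of the set of finite sums of functions $g\mapsto\langle\pi(g)\xi,\xi\rangle$. One says that $\rho$ is \emph{weakly contained} in $\pi$, and writes $\rho\prec\pi$, if $P(\rho)\subset P(\pi)$. If $\rho\prec\pi$ and $\pi\prec\rho$, then $\rho$ and $\pi$ are \emph{weakly equivalent}. We denote by $\lambda_{\Gamma/H}$ the representation of $\Gamma$ on $\ell^2(\Gamma/H)$.

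\begin{prop}\cite[Appendices F and G]{bhv}\label{prop:weak}
\begin{itemize}
\item[{\rm(a)}] If $\xi$ is cyclic for $\rho$, then $\rho\prec\pi$ if and only if $\langle\rho(\cdot)\xi,\xi\rangle\in P(\pi)$.
\item[{\rm(b)}] $\rho\prec\pi$ if and only if $\ker\pi\subset\ker\rho$ in $C^*(\Gamma)$.
\item[{\rm(c)}] Induction preserves weak containment.
\item[{\rm(d)}] If $L\subset K$ are subgroups of $\Gamma$ and $K$ is amenable, then $\lambda_{\Gamma/K}\prec\lambda_{\Gamma/L}$.
\end{itemize}
\end{prop}

Assertion (d) follows from (c), since $\ell^2(K/L)$ has almost $K$-invariant vectors.

\subsection{Induced representations}
By a \emph{pair} we mean $p=(H,\sigma)$, where $H$ is a subgroup of $\Gamma$ and $\sigma$ a representation of $H$. Let
$$\cE(p)=\{f\colon\Gamma\to\cH_\sigma\vert\; f(hx)=\sigma(h)f(x)\quad\forall h\in H,\ \forall x\in\Gamma\}.$$
No growth condition is imposed on $f$. The induced representation $\pi_p=\Ind_H^\Gamma\sigma$ acts by $(\pi_p(g)f)(x)=f(xg)$ on the space of those $f\in\cE(p)$ for which $\sum_{Hx\in H\backslash\Gamma}\|f(x)\|^2<\infty$. For a set $\cF$ of pairs, put $\pi_\cF=\oplus_{p\in\cF}\pi_p$.

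The conjugate of $p$ by $t\in\Gamma$ is the pair $p^t=(t^{-1}Ht,\sigma(t\cdot t^{-1}))$. The map $f\mapsto f(t\,\cdot)$ sends $\cE(p)$ onto $\cE(p^t)$, and gives a unitary equivalence between $\pi_p$ and $\pi_{p^t}$.

A pair is \emph{monomial} if $\sigma$ is a homomorphism $H\to\T$. In that case, let $\dot\sigma$ be the extension of $\sigma$ by zero to $\Gamma$. Then $\dot\sigma$ is a cyclic vector for $\pi_p$, and
\begin{equation}\label{eqn:cyclic}
\langle\pi_p(g)\dot\sigma,\dot\sigma\rangle=\dot\sigma(g).
\end{equation}
We identify a subgroup $H$ with the pair $(H,1)$, so that $\pi_H\simeq\lambda_{\Gamma/H}$.

\subsection{Convex hulls}
\begin{lem}\label{lem:convex}
Let $Z$ be a compact Hausdorff space, $\theta\colon Z\to\R^d$ a continuous map, and $(Y_\alpha)$ a downward directed family of closed subsets of $Z$. If $v$ is in the convex hull of $\theta(Y_\alpha)$ for all $\alpha$, then $v$ is a convex combination of $d+1$ points of $\theta(\cap_\alpha Y_\alpha)$.
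\end{lem}

\begin{proof}
Consider the set of families $(t_i,z_i)_{0\le i\le d}$ such that $t_i\ge0$, $\sum t_i=1$, $z_i\in Y_\alpha$ and $\sum t_i\theta(z_i)=v$. It is compact, and non-empty by Carath\'eodory's theorem. As $\alpha$ varies these sets are downward directed, hence they have a common point.
\end{proof}

We shall also use the fact that the convex cone generated by a compact set of hermitian matrices of trace one is closed. Indeed, the convex hull of that set is compact and does not contain $0$.

\section{Limits of conjugates}\label{sec:limits}
\subsection{The space $\cX(p)$}
The map $(H,\sigma)\mapsto\dot\sigma$ identifies monomial pairs with the functions $c\colon\Gamma\to\T\cup\{0\}$ such that $c(e)=1$, and $c(ab^{-1})=c(a)\overline{c(b)}$ whenever $c(a)c(b)\ne0$. Since $0$ is isolated in $\T\cup\{0\}$, these conditions are closed under pointwise convergence. Thus monomial pairs form a compact Hausdorff space, in which $\{(H,\sigma)\vert\; g\in H\}$ is open and closed for each $g\in\Gamma$. Subgroups form a closed subspace, on which the topology is that of Chabauty.

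\begin{defi}
For every monomial pair $p$, we denote by $\cX(p)$ the closure of $\{p^t\vert\; t\in\Gamma\}$.
\end{defi}

The set $\cX(p)$ is compact and invariant (under conjugation). For subgroups, the next lemma is contained in \cite[Proposition 3.3]{bk}.

\begin{lem}\label{lem:closure}
For every monomial pair $p$, the representations $\pi_p$ and $\pi_{\cX(p)}$ are weakly equivalent.
\end{lem}

\begin{proof}
By (\ref{eqn:cyclic}), one has $\dot\omega\in P(\pi_p)$ for every conjugate $(L,\omega)$ of $p$, hence for every $(L,\omega)\in\cX(p)$. Now apply Proposition~\ref{prop:weak}(a).
\end{proof}

\subsection{Test families}
\begin{defi}
Let $\cX$ be a closed invariant set of subgroups. A \emph{test family} for $\cX$ is a finite family $(M_j)$ of finitely generated subgroups of $\Gamma$ such that every $L\in\cX$ contains one of the $M_j$'s.
\end{defi}

\begin{lem}\label{lem:test}
For each $L\in\cX$, let $M_L$ be a finitely generated subgroup of $L$. Then finitely many of the $M_L$'s form a test family.
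\end{lem}

\begin{proof}
The sets $\{L'\in\cX\vert\; L'\supset M_L\}$ form an open cover of the compact space $\cX$.
\end{proof}

\section{A reciprocity theorem}\label{sec:reciprocity}
\subsection{The cone $\cC(\cF)$}
To a function $f$ with values in a Hilbert space we associate the kernel $k_f(x,y)=\langle f(x),f(y)\rangle$. To a positive definite function $\varphi$ on $\Gamma$ we associate the kernel $\tilde\varphi(x,y)=\varphi(y^{-1}x)$.

\begin{defi}
Let $\cF$ be an invariant set of pairs. We denote by $\cC(\cF)$ the closure, for pointwise convergence on $\Gamma\times\Gamma$, of the set of finite sums $\sum_ik_{f_i}$, where $f_i\in\cE(p_i)$ and $p_i\in\cF$.
\end{defi}

\begin{theo}\label{thm:reciprocity}
Let $\cF$ be an invariant set of pairs and $\varphi$ a positive definite function on $\Gamma$. Consider the following assertions:
\begin{itemize}
\item[{\rm(i)}] $\varphi\in P(\pi_\cF)$;
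\item[{\rm(ii)}] $\tilde\varphi\in\cC(\cF)$.
\end{itemize}
Then (i)$\implies$(ii). If $\Gamma$ is amenable, then (i) and (ii) are equivalent.
\end{theo}

The functions $f_i$ may grow arbitrarily fast, so cutting off a single one of them by a F\o lner set can create a large error. The next lemma shows that the total error is controlled by the kernel $\sum_ik_{f_i}$ alone.

\begin{lem}\label{lem:cutoff}
Let $k=\sum_{i=1}^nk_{f_i}$, where $f_i\in\cE(p_i)$. For $A\subset\Gamma$ finite, put $d(A)=\sum_{x\in A}k(x,x)$. Then for every finite set $\Phi\subset\Gamma$ there exists a vector $\xi$ in the space of $\pi=\oplus_i\pi_{p_i}$ such that, for all $g\in\Gamma$,
\begin{multline*}
\Big|\langle\pi(g)\xi,\xi\rangle-\sum_{x\in\Phi\cap\Phi g^{-1}}k(xg,x)\Big|\\
\le d(\Phi)^{1/2}\Big(d(\Phi\setminus\Phi g)^{1/2}+d(\Phi\setminus\Phi g^{-1})^{1/2}\Big).
\end{multline*}
\end{lem}

\begin{proof}
Write $p_i=(L_i,\omega_i)$. For $A\subset\Gamma$ finite, define $\xi_A=(\xi_{A,i})_i$ by
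$$\xi_{A,i}(x)=\#(A\cap L_ix)^{1/2}\,f_i(x).$$
Then $\xi_{A,i}$ belongs to $\cE(p_i)$ and is supported on finitely many cosets. Since $\|f_i\|$ is constant on each coset $L_ix$, we have $\|\xi_A\|^2=d(A)$. From the inequality $(\sqrt a-\sqrt b)^2\le a-b$, valid for $a\ge b\ge0$, we get in the same way
\begin{equation}\label{eqn:difference}
A'\subset A\implies\|\xi_A-\xi_{A'}\|^2\le d(A\setminus A').
\end{equation}

Take $\xi=\xi_\Phi$. Let $g\in\Gamma$ and $A=\Phi\cap\Phi g^{-1}$, so that $Ag=\Phi\cap\Phi g$. Since $\#(Ag\cap L_ixg)=\#(A\cap L_ix)$, and since $k_{f_i}(xg,x)$ depends only on the coset $L_ix$,
$$\langle\pi(g)\xi_{Ag},\xi_A\rangle=\sum_i\sum_{L_ix}\#(A\cap L_ix)\,k_{f_i}(xg,x)=\sum_{x\in A}k(xg,x).$$
On the other hand,
$$\langle\pi(g)\xi,\xi\rangle-\langle\pi(g)\xi_{Ag},\xi_A\rangle
=\langle\pi(g)(\xi-\xi_{Ag}),\xi\rangle+\langle\pi(g)\xi_{Ag},\xi-\xi_A\rangle.$$
It remains to apply (\ref{eqn:difference}), together with $\|\xi_{Ag}\|\le\|\xi\|=d(\Phi)^{1/2}$.
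\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
Let us show (i)$\implies$(ii). As $\cC(\cF)$ is a closed convex cone, we may assume that $\varphi=\langle\pi_p(\cdot)\xi,\xi\rangle$ with $p=(H,\sigma)\in\cF$. If $t$ runs over representatives of $H\backslash\Gamma$, then
$$\tilde\varphi(x,y)=\langle\pi_p(x)\xi,\pi_p(y)\xi\rangle=\sum_t\langle\xi(tx),\xi(ty)\rangle.$$
The series converges absolutely and $\xi(t\,\cdot)\in\cE(p^t)$, hence $\tilde\varphi\in\cC(\cF)$.

Suppose now that $\Gamma$ is amenable and that (ii) holds. We may assume $\varphi(e)=1$. Let $F\subset\Gamma$ be finite and $\varepsilon>0$. Choose a non-empty finite set $\Phi$ such that, for all $g\in F$,
$$\varepsilon_g:=\frac{\#(\Phi\setminus\Phi g)}{\#\Phi}=\frac{\#(\Phi\setminus\Phi g^{-1})}{\#\Phi}<\varepsilon.$$
Let $k=\sum_ik_{f_i}$ be a finite sum as in the definition of $\cC(\cF)$, let $\xi$ be given by Lemma~\ref{lem:cutoff}, and put $\psi(g)=\langle\pi(g)\xi,\xi\rangle/\#\Phi$. Then $\psi\in P(\pi_\cF)$.

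In the inequality of Lemma~\ref{lem:cutoff}, the sum and the right-hand side are continuous functions of $k_{\vert\Phi\times\Phi}$. Their values at $\tilde\varphi$ are $(1-\varepsilon_g)\varphi(g)\,\#\Phi$ and $2\sqrt{\varepsilon_g}\,\#\Phi$ respectively. By (ii) we can take $k$ arbitrarily close to $\tilde\varphi$ on $\Phi\times\Phi$, and then
$$|\psi(g)-\varphi(g)|<\varepsilon+2\sqrt\varepsilon\qquad\forall g\in F.$$
Therefore, $\varphi\in P(\pi_\cF)$.
\end{proof}

\begin{rem}
Taking $\sigma=\rho_{\vert H}$ and $f(x)=\rho(x)\xi$, one recovers the discrete case of Greenleaf's theorem \cite{gre}: if $\Gamma$ is amenable, then $\rho\prec\Ind_H^\Gamma(\rho_{\vert H})$.
\end{rem}

\subsection{Resolutions of the identity}
In this subsection, $\cX$ is a closed invariant set of subgroups.

\begin{lem}\label{lem:extension}
Let $L$ be a subgroup, $T\subset\Gamma$ a finite set, and $f$ a function from $T$ to a Hilbert space such that $f(a)=f(b)$ whenever $ab^{-1}\in L$. Then $k_f$ is the restriction to $T\times T$ of a finite sum $\sum_ik_{f_i}$ with $f_i\in\cE(L)$.
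\end{lem}

\begin{proof}
Take the coordinates of $f$ in an orthonormal basis of the span of $f(T)$. Extend them to $LT$ by left $L$-invariance, and by zero elsewhere.
\end{proof}

\begin{prop}\label{prop:resolution}
Let $\rho$ be a representation of $\Gamma$. Consider the following assertions:
\begin{itemize}
\item[{\rm(i)}] $\rho\prec\pi_\cX$;
\item[{\rm(ii)}] for every test family $(M_j)$ there exist positive operators $E_j$ on $\cH_\rho$ such that $\sum_jE_j=1$ and $\rho(m)E_j=E_j$ for all $m\in M_j$.
\end{itemize}
Then (i)$\implies$(ii). If $\Gamma$ is amenable, then (i) and (ii) are equivalent.
\end{prop}

\begin{proof}
Suppose (i). The representation $\pi=\pi_\cX$ is the permutation representation on the $\Gamma$-set $Z=\amalg_{L\in\cX}\Gamma/L$, whose stabilizers all belong to $\cX$. We can thus partition $Z$ into sets $Z_j$ such that $M_j$ fixes $Z_j$ pointwise. If $e_j$ is the projection onto $\ell^2(Z_j)$, then $\sum e_j=1$ and $\pi(m)e_j=e_j$ for $m\in M_j$.

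By Proposition~\ref{prop:weak}(b), $\pi(a)\mapsto\rho(a)$ is a well-defined $*$-homomorphism on $\pi(C^*(\Gamma))$. By Arveson's theorem \cite[Theorem 1.6.1]{bo}, it extends to a unital completely positive map $\Theta\colon{\mathcal L}(\ell^2(Z))\to{\mathcal L}(\cH_\rho)$. The unitaries $\pi(g)$ lie in the multiplicative domain of $\Theta$, so $\Theta(\pi(g)b)=\rho(g)\Theta(b)$ for all $b$ \cite[Proposition 1.5.7]{bo}. Hence $E_j=\Theta(e_j)$ satisfies (ii).

Conversely, suppose that $\Gamma$ is amenable and that (ii) holds. Let $\varphi=\langle\rho(\cdot)\xi,\xi\rangle$ and let $T\subset\Gamma$ be finite. There are finitely many sets of the form $L\cap TT^{-1}$ with $L\in\cX$; list them as $L_j\cap TT^{-1}$. The subgroups $M_j$ that they generate form a test family. Let $E_j$ be as in (ii), and $f_j(x)=E_j^{1/2}\rho(x)\xi$.

The ranges of $E_j$ and $E_j^{1/2}$ have the same closure, so $\rho(m)E_j^{1/2}=E_j^{1/2}$ for all $m\in M_j$. Taking adjoints, we see that $f_j$ is left $M_j$-invariant. Thus Lemma~\ref{lem:extension} applies to $L_j$ and $f_{j\vert T}$. Since $\sum_jk_{f_j}=\tilde\varphi$ and $T$ is arbitrary, we obtain $\tilde\varphi\in\cC(\cX)$. By Theorem~\ref{thm:reciprocity}, $\varphi\in P(\pi_\cX)$.
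\end{proof}

A related decomposition over $\cX$ is obtained in \cite[Section 1.7]{hu26} from the groupoid of cosets. That decomposition is equivariant, whereas no equivariance is required in (ii).

\begin{coro}
Suppose that $\Gamma$ is amenable. Let $\rho$ be a non-zero representation such that $\rho(C^*(\Gamma))$ is simple. The following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\rho\prec\pi_\cX$;
\item[{\rm(ii)}] for some $L\in\cX$, every finitely generated subgroup of $L$ fixes a non-zero vector of $\cH_\rho$;
\item[{\rm(iii)}] for some $L\in\cX$, the restriction $\rho_{\vert L}$ has almost invariant unit vectors.
\end{itemize}
\end{coro}

\begin{proof}
If (ii) fails, then Lemma~\ref{lem:test} gives a test family none of whose members fixes a non-zero vector, and (i) fails by Proposition~\ref{prop:resolution}. Clearly, (ii) implies (iii).

Suppose (iii). Taking a limit of vector states, we find $\psi\in P(\rho)$ with $\psi=1$ on $L$. Then $\psi$ is left and right $L$-invariant. For $t\in\Gamma$, the kernel $(x,y)\mapsto\psi(txy^{-1}t^{-1})$ is positive, and left $t^{-1}Lt$-invariant in each variable. By Lemma~\ref{lem:extension} it belongs to $\cC(\cX)$.

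By amenability, the closed convex hull of the functions $\psi(t\cdot t^{-1})$ contains a conjugation-invariant function $\theta$. Then $\tilde\theta(x,y)=\theta(xy^{-1})$, so $\tilde\theta\in\cC(\cX)$, and $\theta\in P(\pi_\cX)$ by Theorem~\ref{thm:reciprocity}. The cyclic representation defined by $\theta$ is non-zero and weakly contained in both $\rho$ and $\pi_\cX$. By simplicity it has the same kernel as $\rho$, hence (i).
\end{proof}

\section{Finite orbits}\label{sec:finite}
In this section $\Gamma$ is an arbitrary discrete group, $K$ is an \emph{amenable} subgroup, and $\cX$ is a closed invariant set of subgroups. We write $\rho=\lambda_{\Gamma/K}$. The base point of $\Gamma/K$ is denoted by $o$, and the stabilizer of a point $x$ by $\Gamma_x$.

\subsection{The representation generated by a finite orbit}
We shall need Neumann's separation lemma \cite{neu}: if a group $N$ acts on a set without finite orbits, then for all finite subsets $A$ and $T$ there exists $n\in N$ such that $nA\cap T=\emptyset$.

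\begin{prop}\label{prop:finite orbit}
Let $O\subset\Gamma/K$ be a finite orbit of a group $L\in\cX$. Then $\rho(b)1_O=0$ for all $b\in\ker\pi_\cX\subset C^*(\Gamma)$.
\end{prop}

\begin{proof}
For $x,y\in\Gamma/K$, write $x\le y$ if $[\Gamma_x:\Gamma_x\cap\Gamma_y]<\infty$. This is a $\Gamma$-invariant preorder. For $x\in O$, let $A_x=\{y\in O\vert\; x\le y\}$. As $L$ is transitive on $O$, all these sets have the same cardinality. Since $y\in A_x$ implies $A_y\subset A_x$, it implies $A_y=A_x$. Therefore the $A_x$'s form an $L$-invariant partition of $O$, and it suffices to prove that $\rho(b)1_A=0$ for $A=A_x$.

Let $G$ and $N$ be the setwise and the pointwise stabilizers of $A$ in $\Gamma$. Then $N$ has finite index in $G$ and in $\Gamma_x$, so $G$ is amenable. Moreover, $G$ is transitive on $A$, because an element of $L$ which sends $x$ into $A$ preserves $A$.

Let us show that $G$ contains an element of $\cX$. The points of $O\setminus A$ have infinite orbits under $\Gamma_x$, hence under $N$. Apply Neumann's lemma to the union of the infinite $N$-orbits: for every finite $T\subset\Gamma/K$ there exists $n_T\in N$ such that $n_T(O\setminus A)\cap T=\emptyset$. Let $L'\in\cX$ be a cluster point of the net $(n_TLn_T^{-1})$. If $g\in L'$ and $a\in A$, then there exists $T\ni ga$ such that $g\in n_TLn_T^{-1}$. That group preserves $n_TO=A\cup n_T(O\setminus A)$, so $ga\in A$. Thus $L'\subset G$, and by Proposition~\ref{prop:weak}(d),
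$$\lambda_{\Gamma/G}\prec\lambda_{\Gamma/L'}\prec\pi_\cX.$$

Since $G$ is transitive on $A$, each translate of $A$ which contains $x$ is of the form $gA$ with $g\in\Gamma_x$. Consequently, every point of $\Gamma/K$ lies in at most $[\Gamma_x:N]$ translates of $A$. It follows that $U\delta_{gG}=1_{gA}$ defines a bounded intertwining operator $U\colon\ell^2(\Gamma/G)\to\ell^2(\Gamma/K)$, with $\|U\|^2\le\#A\cdot[\Gamma_x:N]$. We conclude that
$$\rho(b)1_A=U\lambda_{\Gamma/G}(b)\delta_G=0.\qedhere$$
\end{proof}

\subsection{Spanning conditions}
We say that an orbit $Lx$ is \emph{locally finite} if $Mx$ is finite for every finitely generated subgroup $M$ of $L$. A family of finite subsets of $\Gamma/K$ is \emph{total} if their characteristic functions span a dense subspace of $\ell^2(\Gamma/K)$. Recall that a group is \emph{noetherian} if all its subgroups are finitely generated, and \emph{locally noetherian} if its finitely generated subgroups are noetherian.

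\begin{theo}\label{thm:linear}
Let $H$ and $K$ be subgroups of a discrete group $\Gamma$, with $K$ amenable. Consider the following assertions:
\begin{itemize}
\item[{\rm(i)}] the finite orbits in $\Gamma/K$ of the groups $L\in\cX(H)$ form a total family;
\item[{\rm(ii)}] $\lambda_{\Gamma/K}\prec\lambda_{\Gamma/H}$;
\item[{\rm(iii)}] for every test family $(M_j)$ for $\cX(H)$, the finite orbits of the $M_j$'s form a total family.
\end{itemize}
Then (i)$\implies$(ii)$\implies$(iii). Furthermore,
\begin{itemize}
\item[{\rm(a)}] if every locally finite orbit in $\Gamma/K$ of a group $L\in\cX(H)$ is finite, then (i)--(iii) are equivalent;
\item[{\rm(b)}] if $H$ is contained in a locally noetherian normal subgroup of $\Gamma$, then (ii)$\iff$(iii).
\end{itemize}
\end{theo}

\begin{proof}
Let $\cX=\cX(H)$. By Lemma~\ref{lem:closure}, (ii) means that $\rho\prec\pi_\cX$. Thus (i)$\implies$(ii) follows from Propositions~\ref{prop:finite orbit} and~\ref{prop:weak}(b). If (ii) holds, then by Proposition~\ref{prop:resolution} every vector is a sum of vectors fixed by the $M_j$'s. Since the vectors fixed by a subgroup form the closed span of its finite orbits, we get (iii).
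\par\medskip

To prove (a), assume (iii). Let $Q$ be the projection onto the orthogonal complement of the family in (i). It commutes with $\rho(\Gamma)$. For a subgroup $M$, let $P_M$ be the projection onto the $M$-fixed vectors. Then $P_M$ commutes with $Q$, and $P_M\delta_o$ is $1_{Mo}/\#Mo$ or $0$ according to whether $Mo$ is finite or not.

By hypothesis, each $L\in\cX$ has a finitely generated subgroup $M$ such that either $Mo$ is infinite, or $Mo=Lo$ is finite. In both cases, $P_MQ\delta_o=QP_M\delta_o=0$. By Lemma~\ref{lem:test}, there is a test family $(M_j)$ such that $P_{M_j}Q\delta_o=0$ for all $j$. From (iii) we get $Q\delta_o=0$. As $\delta_o$ is cyclic, $Q=0$, which is (i).
\par\medskip

To prove (b), assume (iii) and let $W$ be a locally noetherian normal subgroup containing $H$. Then $W$ contains every $L\in\cX$. Let $\Lambda\subset W$ be a finitely generated subgroup. The set $\cX_\Lambda=\{L\cap\Lambda\vert\; L\in\cX\}$ is closed and $\Lambda$-invariant, and its members are finitely generated. By Lemma~\ref{lem:test}, it contains a test family for $\cX$. Hence, by (iii), the finite orbits in $\Lambda o$ of members of $\cX_\Lambda$ span a dense subspace of $\ell^2(\Lambda o)$. Proposition~\ref{prop:finite orbit}, applied to the group $\Lambda$, gives
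$$\lambda_{\Lambda/\Lambda\cap K}\prec\oplus_{L\in\cX}\lambda_{\Lambda/\Lambda\cap L}.$$
The right-hand side is contained in the restriction to $\Lambda$ of $\pi'=\oplus_{L\in\cX}\lambda_{W/L}$. Since $\Lambda$ is arbitrary, the function $1_{W\cap K}$ on $W$ belongs to $P(\pi')$, i.e. $\lambda_{W/W\cap K}\prec\pi'$. By Proposition~\ref{prop:weak}(d) and (c),
$$\lambda_{\Gamma/K}\prec\lambda_{\Gamma/W\cap K}\prec\pi_\cX.\qedhere$$
\end{proof}

Recall that a subgroup $K$ is \emph{isolated} if $g^n\in K$ for some $n\ge1$ implies $g\in K$.

\begin{coro}\label{coro:isolated}
Let $K$ be an isolated amenable subgroup of a discrete group $\Gamma$, and $H$ any subgroup.
\begin{itemize}
\item[{\rm(a)}] $\lambda_{\Gamma/K}\prec\lambda_{\Gamma/H}$ if and only if $K$ contains an element of $\cX(H)$.
\item[{\rm(b)}] Suppose that $H$ is also isolated and amenable. Then $\lambda_{\Gamma/H}$ and $\lambda_{\Gamma/K}$ are weakly equivalent if and only if $\cX(H)$ and $\cX(K)$ have the same minimal elements for inclusion.
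\end{itemize}
\end{coro}

\begin{proof}
If an orbit $Lx$ is locally finite, then every element of $L$ has a positive power in the isolated subgroup $\Gamma_x$, so $Lx=\{x\}$. As $\cX(H)$ is invariant, (a) follows from Theorem~\ref{thm:linear}(a).

Let us prove (b). The subgroups which contain an element of the compact set $\cX(H)$ form a closed invariant set. By (a), weak equivalence therefore means that each element of $\cX(K)$ contains an element of $\cX(H)$, and conversely. A chain of subgroups converges to its intersection, so by Zorn's lemma each element of $\cX(H)$ contains a minimal one, and likewise for $\cX(K)$. Hence the condition in (b) is sufficient.

Conversely, assume weak equivalence, and let $K_0$ be minimal in $\cX(K)$. Then $K_0$ contains some $L\in\cX(H)$. Any such $L$ contains an element of $\cX(K)$, so $L=K_0$. Thus $K_0$ is a minimal element of $\cX(H)$, and we conclude by symmetry.
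\end{proof}

\section{Weak containment of monomial representations}\label{sec:main}
\subsection{The criterion}
Let $p=(H,\sigma)$ and $(K,\tau)$ be monomial pairs, and let $\Omega\subset\Gamma$ be a set of representatives of $\Gamma/K$.

\begin{defi}
A function $f\colon\Gamma\to\C$ is said to be \emph{admissible} if there exists $(L,\omega)\in\cX(p)$ such that
$$f(lxk)=\omega(l)f(x)\tau(k)\qquad\forall l\in L,\ \forall x\in\Gamma,\ \forall k\in K.$$
\end{defi}

For a finitely supported hermitian matrix $B$ indexed by $\Omega$, we write
$$B[f]=\sum_{x,y\in\Omega}B(x,y)f(x)\overline{f(y)}.$$

\begin{theo}\label{thm:main}
Let $(H,\sigma)$ and $(K,\tau)$ be monomial pairs in an amenable discrete group $\Gamma$. The following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\Ind_K^\Gamma\tau\prec\Ind_H^\Gamma\sigma$;
\item[{\rm(ii)}] for every finite set $S\subset\Omega$, there exist admissible functions $f_1,\ldots,f_n$ which form a tight frame on $S$, in the sense that
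$$\sum_{i=1}^nf_i(x)\overline{f_i(y)}=\delta_{x,y}\qquad\forall x,y\in S;$$
\item[{\rm(ii)'}] the same as (ii), with $n\le(\#S)^2$;
\item[{\rm(iii)}] if $B$ is a finitely supported hermitian matrix such that $B[f]\ge0$ for all admissible $f$, then $\Tr B\ge0$.
\end{itemize}
\end{theo}

\begin{coro}\label{coro:main}
Let $H$ and $K$ be subgroups of an amenable discrete group $\Gamma$. For every finitely supported matrix $B$ indexed by $\Gamma/K$ and every subgroup $L$, let
$$B_L(O,O')=\sum_{x\in O,\;y\in O'}B(x,y)\qquad(O,O'\in L\backslash\Gamma/K).$$
The following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\lambda_{\Gamma/K}\prec\lambda_{\Gamma/H}$;
\item[{\rm(ii)}] if $B$ is a finitely supported symmetric integer matrix such that $B_L$ is positive semidefinite for all $L\in\cX(H)$, then $\Tr B\ge0$.
\end{itemize}
In particular, $\lambda_{\Gamma/H}$ and $\lambda_{\Gamma/K}$ are weakly equivalent if and only if (ii) holds for both $(H,K)$ and $(K,H)$.
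\end{coro}

\begin{proof}
The admissible functions are here the functions on $L\backslash\Gamma/K$, for $L\in\cX(H)$. Thus condition (iii) of the theorem is the present condition (ii), stated for hermitian matrices. It remains to see that a hermitian matrix $B$ which violates it can be replaced by an integer one.

The matrices $\overline B$ and $(B+\overline B)/2$ also violate the condition, so we may assume that $B$ is real. Let $S$ be a finite set such that $B$ is supported on $S\times S$. There are rational symmetric matrices $B'\ge B$, supported on $S\times S$, which are arbitrarily close to $B$: take $B'$ within $\varepsilon$ of $B+\varepsilon I_S$ in operator norm. Then $B'_L\ge B_L\ge0$ for all $L\in\cX(H)$, and $\Tr B'<0$ for small $\varepsilon$. Now clear denominators.
\end{proof}

\subsection{Proof of the criterion}
Put $\cX=\cX(p)$. By Lemma~\ref{lem:closure}, Proposition~\ref{prop:weak}(a) and (\ref{eqn:cyclic}), assertion (i) means that $\varphi=\dot\tau$ belongs to $P(\pi_\cX)$. By Theorem~\ref{thm:reciprocity}, it is therefore equivalent to $\tilde\varphi\in\cC(\cX)$. Note that
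\begin{equation}\label{eqn:kernel}
\tilde\varphi(xk,yk')=\delta_{x,y}\,\tau(k)\overline{\tau(k')}\qquad(x,y\in\Omega,\ k,k'\in K).
\end{equation}

Let us show (ii)$\implies$(i). If $f_1,\ldots,f_n$ are as in (ii), then by (\ref{eqn:kernel}) the kernel $\sum_ik_{f_i}$ agrees with $\tilde\varphi$ on $SK\times SK$. Each $f_i$ lies in $\cE(q)$ for some $q\in\cX$. As $S$ is arbitrary, $\tilde\varphi\in\cC(\cX)$.
\par\medskip

For the other implications, fix a non-empty finite set $S\subset\Omega$, and let $\Sigma$ be the unit sphere of $\C^S$. For every finite set $R\subset K$ containing $e$, let $Y_R$ be the set of all $((L,\omega),u)\in\cX\times\Sigma$ such that
\begin{equation}\label{eqn:compatible}
x=lyk,\quad x,y\in S,\ l\in L,\ k\in R\quad\implies\quad u(x)=\omega(l)u(y)\tau(k).
\end{equation}
Let $Y=\cap_RY_R$.

\begin{lem}\label{lem:Y}
The sets $Y_R$ and $Y$ are compact. A vector $u\in\Sigma$ is the restriction of an admissible function if and only if $(q,u)\in Y$ for some $q\in\cX$.
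\end{lem}

\begin{proof}
Once $x$, $y$ and $k$ are fixed, so is $l=xk^{-1}y^{-1}$. The condition $l\in L$ is open and closed, and $\omega(l)$ is continuous where it is defined. Hence $Y_R$ is closed.

The restriction of an admissible function clearly satisfies (\ref{eqn:compatible}). Conversely, if $((L,\omega),u)\in Y$, put $f(lxk)=\omega(l)u(x)\tau(k)$ for $l\in L$, $x\in S$, $k\in K$, and $f=0$ outside $LSK$. If $lxk=l'yk'$, then $x=(l^{-1}l')y(k'k^{-1})$, so (\ref{eqn:compatible}) shows that $f$ is well-defined. It is admissible and extends $u$.
\end{proof}

\begin{lem}\label{lem:YR}
Suppose that $\tilde\varphi\in\cC(\cX)$. Then for every $R$, the matrix $I_S/\#S$ is in the convex hull of $\{k_u\vert\;(q,u)\in Y_R\}$.
\end{lem}

\begin{proof}
Let $T=SR$. Say that $v\in\C^T$ is compatible with $(L,\omega)\in\cX$ if $v(a)=\omega(ab^{-1})v(b)$ whenever $a,b\in T$ and $ab^{-1}\in L$. As above, this is a closed condition on $((L,\omega),v)$. Hence the unit vectors which are compatible with some element of $\cX$ form a compact set, and their kernels generate a closed convex cone. This cone contains the restriction to $T\times T$ of $k_f$, for all $q\in\cX$ and $f\in\cE(q)$. It therefore contains the restriction of $\tilde\varphi$. In other words,
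$$\tilde\varphi_{\vert T\times T}=\sum_ik_{v_i},$$
where the sum is finite and each $v_i$ is compatible with some $q_i\in\cX$.

For $y\in S$ and $k\in R$, we get from (\ref{eqn:kernel})
$$\sum_i|v_i(yk)-v_i(y)\tau(k)|^2=2-2\,{\mathrm{Re}}\big(\overline{\tau(k)}\,\tilde\varphi(yk,y)\big)=0.$$
Thus $v_i(yk)=v_i(y)\tau(k)$, and it follows that $u_i=v_{i\vert S}$ satisfies (\ref{eqn:compatible}) with respect to $q_i$. Moreover $\sum_ik_{u_i}=I_S$, so that $\sum_i\|u_i\|^2=\#S$. It suffices to normalize the non-zero $u_i$'s.
\end{proof}

Suppose now that (i) holds. The hermitian matrices of trace one indexed by $S$ form a real affine space of dimension $(\#S)^2-1$. By Lemmas~\ref{lem:YR} and~\ref{lem:convex}, $I_S/\#S$ is a convex combination of $(\#S)^2$ kernels $k_u$ with $(q,u)\in Y$. By Lemma~\ref{lem:Y}, suitable multiples of these vectors $u$ extend to admissible functions which satisfy (ii)'. Since (ii)' implies (ii), the first three assertions are equivalent.

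If (ii) holds and $B$ is supported on $S\times S$, then $\Tr B=\sum_iB[f_i]$, hence (iii).

Conversely, suppose that (ii) fails for $S$. By Lemma~\ref{lem:Y}, the convex cone generated by the restrictions to $S\times S$ of the kernels $k_f$, with $f$ admissible, is closed. It does not contain $I_S$, so there is a real linear form on hermitian matrices which is nonnegative on that cone and negative at $I_S$. Such a form is given by $k\mapsto\sum_{x,y}B(x,y)k(x,y)$ with $B$ hermitian, and $B$ violates (iii). Theorem~\ref{thm:main} is proved.\qed

\subsection{Examples}
\begin{examples}
\begin{itemize}
\item[{\rm(a)}] Amenability of $\Gamma$ is necessary in Theorem~\ref{thm:main}. For $H=\{e\}$, $K=\Gamma$ and trivial characters, (ii) always holds, whereas (i) is equivalent to the amenability of $\Gamma$ \cite{hul}.
\item[{\rm(b)}] Limits of conjugates cannot be replaced by conjugates. Let $\Gamma$ be the infinite dihedral group, $K$ its translation subgroup, and $H$ a subgroup of order two. Every conjugate of $H$ is transitive on the two-point set $\Gamma/K$, so its invariant functions are constant. However $\{e\}\in\cX(H)$, and therefore $\lambda_{\Gamma/K}\prec\lambda_{\Gamma/H}$.
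\end{itemize}
\end{examples}

\begin{example}\label{ex:lamplighter}
Let $V=(\Z/2\Z)^2$, $W=\oplus_\Z V$ and $\Gamma=W\rtimes\langle t\rangle$, where $t$ is the shift. For $v\in(V\setminus\{0\})^\Z$, let $L_v=\oplus_n\langle v_n\rangle\subset W$. Let $H=L_v$, where $v$ has a dense orbit under the shift. Then every element of $\cX(H)$ is infinite, and yet $\lambda_{\Gamma/H}$ is weakly equivalent to the regular representation $\lambda_\Gamma$.
\end{example}

\begin{proof}
The set $\cX(H)$ consists of all the groups $L_w$, $w\in(V\setminus\{0\})^\Z$. Every character of $V$ is trivial on some non-zero element, so every character $\chi$ of $W$ is trivial on some $L_w$. Hence, for $K=\{e\}$, the functions
$$f_{\chi,m}(at^n)=\chi(a)\,\delta_{m,n}\qquad(a\in W,\ n\in\Z)$$
are admissible. A finite set $S\subset\Gamma$ is contained in $\{at^n\vert\; a\in V^I,\ n\in I\}$ for some finite $I\subset\Z$. Let $m$ run over $I$, and $\chi$ over the characters which factor through the projection $W\to V^I$. By the orthogonality relations, the functions $2^{-\#I}f_{\chi,m}$ form a tight frame on $S$. Thus $\lambda_\Gamma\prec\lambda_{\Gamma/H}$. The reverse containment is Proposition~\ref{prop:weak}(d).
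\end{proof}

In particular, (ii) does not imply (i) in Theorem~\ref{thm:linear}. Since every non-trivial conjugacy class of this group is infinite, the example also shows that a hypothesis such as that of Theorem~\ref{thm:linear}(a) has to be added to \cite[Corollaries B and C]{hu26}.

\begin{example}\label{ex:arc}
Let $H=\oplus_\Z\Z$, $\Gamma=H\rtimes\langle t\rangle$ and $K=\{e\}$. Let $J=\{z\in\T\vert\;{\mathrm{Re}}\,z\ge1/2\}$, and let $\sigma\in J^\Z\subset\hat H$ have a dense orbit in $J^\Z$ under the shift. Then the admissible functions span $\C^S$ for every finite set $S\subset\Gamma$, but $\lambda_\Gamma$ is not weakly contained in $\Ind_H^\Gamma\sigma$.
\end{example}

\begin{proof}
Here $\cX(p)=\{(H,\chi)\vert\;\chi\in J^\Z\}$. The functions $f_{\chi,m}$, defined as above, are admissible for $\chi\in J^\Z$. They span $\C^S$, because a Laurent polynomial which vanishes on a power of $J$ is zero. Let $a\in H$ be the generator of one of the summands. Every admissible $f$ satisfies ${\mathrm{Re}}\big(f(a)\overline{f(e)}\big)\ge|f(e)|^2/2$, so there is no tight frame on $\{e,a\}$.
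\end{proof}

\begin{rem}
We do not know whether assertions (ii) and (iii) of Theorem~\ref{thm:linear} are equivalent for all subgroups $H$ and $K$ of every amenable group.
\end{rem}

\end{document}
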